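\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bdry}{\partial}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Characterizing slopes for almost all alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slope $r$ is characterizing for a knot $K$ in $S^3$ if no other knot has the same oriented $r$--surgery. Baker and Motegi found a hyperbolic knot for which no integer is characterizing, and asked which knots arise from their construction and what happens for non-integral slopes. We determine all the characterizing slopes of almost every alternating knot. For all but an exponentially small proportion of the prime alternating knots with $n$ crossings, a slope is characterizing if and only if it is not an integer. The cause is local: the same conclusion holds for every hyperbolic knot containing one particular Montesinos tangle.
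\end{abstract}

\maketitle

\section{Introduction}

Let $K(r)$ denote the oriented manifold obtained by $r$--surgery on a knot $K$ in $S^3$. The slope $r\in\Q$ is \emph{characterizing} for $K$ if an orientation preserving homeomorphism $K(r)\cong K'(r)$ forces $K'$ to be isotopic to $K$. All slopes are characterizing for the trivial knot \cite{KMOS}, the trefoils and the figure-eight knot \cite{OS}. Lackenby \cite{La} showed that every knot has infinitely many characterizing slopes. Sorya \cite{So} showed that $p/q$ is characterizing once $|q|$ is large in terms of the knot, and that all non-integral slopes are characterizing for a composite knot. McCoy \cite{Mc} showed that an alternating knot has only finitely many non-integral slopes that are not characterizing.

In the other direction, Ni and Zhang \cite{NZ} asked whether a hyperbolic knot has only finitely many non-characterizing slopes. Baker and Motegi \cite{BM} answered no: not a single integer is characterizing for $8_6$. Abe and Tagami \cite{AT} then listed eighteen knots of at most eight crossings with infinitely many non-characterizing slopes. Non-integral slopes can fail too, since every rational number is non-characterizing for some knot \cite{HPW}.

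These results rarely determine the set of characterizing slopes of a given knot. In the work above it is determined for the trivial knot, the trefoils, the figure-eight knot and a family of composite knots \cite{So}, and only one of these is hyperbolic. Baker and Motegi close by asking which knots their construction applies to, and whether large non-integral slopes are characterizing \cite[Section~4]{BM}. Both problems lead to the following.

\begin{question}\label{q:main}
What are the characterizing slopes of a typical hyperbolic knot? In particular, is the behavior of $8_6$ the exception or the rule?
\end{question}

We answer Question~\ref{q:main} completely for alternating knots, counted by crossing number as in the knot tables.

\begin{theorem}\label{thm:generic}
There is a constant $\theta<1$ such that, for all large $n$, all but a proportion at most $\theta^n$ of the prime alternating knots with $n$ crossings have $\Q-\Z$ as their set of characterizing slopes.
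\end{theorem}

Thus Ni and Zhang's question has a negative answer for almost every alternating knot, while its non-integral version has a positive answer with no exceptional slopes at all. We stress that the competing knot $K'$ is not assumed to be alternating.

Theorem~\ref{thm:generic} comes from a local criterion. Write $[a/b]$ for the rational tangle of slope $a/b$. A knot \emph{contains} a tangle if some ball meets the knot in that tangle or its mirror image.

\begin{theorem}\label{thm:local}
There is an integer $N$ with the following property. If a hyperbolic knot $K$ contains the Montesinos tangle
\[
T=[1/2]+\underbrace{[2/9]+\dots+[2/9]}_{N},
\]
then a slope is characterizing for $K$ if and only if it is not an integer.
\end{theorem}

The non-integral half of the theorem holds for many other tangles; see Theorem~\ref{thm:nonint}.

\begin{example}\label{ex:montesinos}\
\begin{enumerate}
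\item Every non-integral slope is characterizing for every Montesinos knot made of more than $N$ non-integral rational tangles.
\item For the Montesinos knot $M(1/2,2/9,\dots,2/9)$, with at least $N$ entries $2/9$, the characterizing slopes are exactly the non-integers.
\end{enumerate}
\end{example}

The main step is a general principle, Theorem~\ref{thm:avoid}: the dual knot of a non-integral surgery cannot run through too many disjoint acylindrical submanifolds. Its proof combines a bound of Baker, Gordon and Luecke \cite{BGL} with a quantitative form of the Scharlemann cycle arguments of \cite{CGLS,GL1}. In Section~\ref{sec:sums} we use this principle to tie the same companion into $K$ and $K'$, which reduces the non-integral case to Sorya's theorem on composite knots. In Section~\ref{sec:examples} we carry out the Baker--Motegi construction inside the tangle $T$. Section~\ref{sec:alt} shows that almost every alternating knot contains $T$, following the method of Chapman \cite{Ch}.

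\section{Non-integral surgeries and acylindrical submanifolds}

\subsection{General principle}

We write $E(K)$ for the exterior of $K$, and call the core of the filling solid torus in $K(r)$ the \emph{dual knot}. Manifolds are orientable, except for M\"obius bands. A compact $3$--manifold $G$ is \emph{acylindrical} if it is irreducible, $\bdry G$ is incompressible, and every incompressible annulus in $G$ is boundary parallel. If $\bdry G$ has genus two, then $G$ contains no properly embedded M\"obius band, since the frontier of its neighborhood would be an incompressible annulus that is not boundary parallel.

\begin{theorem}\label{thm:avoid}
There is an integer $m_0\ge 18$ with the following property. Let $K$ be a knot in $S^3$, and suppose that $M=K(p/q)$, $q\ge2$, is irreducible and atoroidal. Let $G_1,\dots,G_m$, $m\ge m_0$, be disjoint acylindrical submanifolds of $M$, each bounded by a connected genus two surface that is incompressible in $M$. Then the dual knot $\gamma$ can be isotoped off one of the $G_i$.
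\end{theorem}

We use the genus two case of the theorem in the appendix of \cite{BGL}.

\begin{theorem}[Baker--Gordon--Luecke]\label{thm:BGL}
There is an integer $w\geq 1$ such that, if $K$ is hyperbolic, $q\ge 2$, and $S$ is an incompressible genus two surface in $K(p/q)$, then the dual knot can be isotoped to meet $S$ in at most $w$ points.
\end{theorem}

We will prove Theorem~\ref{thm:avoid} with $m_0=18w$.

\subsection{Graphs of intersection}

A \emph{monogon} or \emph{bigon} of a graph in a surface is a disk face with one or two sides.

\begin{lemma}\label{lem:euler}
Let a graph in a closed surface $\Sigma$ have $v$ vertices, no isolated vertices and no monogons. Then the faces other than bigons have at most $6(v-\chi(\Sigma))$ sides in total.
\end{lemma}

\begin{proof}
If $\ell(f)$ is the number of sides of a face $f$, then $\sum_f(\ell(f)/2-\chi(f))=v-\chi(\Sigma)$. A bigon contributes $0$, and any other face contributes at least $\ell(f)/6$.
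\end{proof}

Let $M=K(p/q)$, $q\ge2$, be irreducible with infinite fundamental group, and let $\gamma$ be the dual knot. Let $S\subset M$ be a closed surface meeting $\nbhd(\gamma)$ in meridian disks, and let $\widehat Q\subset S^3$ be a sphere meeting $\nbhd(K)$ in $u>0$ meridian disks. Put $F=S\cap E(K)$ and $Q=\widehat Q\cap E(K)$, and assume:
\begin{itemize}
\item[$(*)$] $F$ and $Q$ are transverse, each component of $\bdry F$ meets each component of $\bdry Q$ in $q$ points, every arc of $F\cap Q$ is essential in both surfaces, and no circle of $F\cap Q$ bounds a disk in $Q$.
\end{itemize}
Taking the meridian disks as vertices and the arcs of $F\cap Q$ as edges gives graphs $\Gamma_S\subset S$ and $\Gamma_Q\subset\widehat Q$. The next lemma says that a disk in $S$ containing few vertices must have many edges leaving it.

\begin{lemma}\label{lem:ghost}
Let $D\subset S$ be a disk that contains $s\ge1$ vertices, with $\bdry D$ disjoint from the vertices and transverse to $Q$. Suppose that every arc of $D\cap Q$ has an end on a vertex, and let $g$ be the number of these arcs whose other end is on $\bdry D$. Then $g(s+1)>u$.
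\end{lemma}

\begin{proof}
Call these $g$ arcs \emph{ghosts}. The other arcs of $D\cap Q$ are the edges of graphs $\Gamma\subset D$ and $\Gamma'\subset\widehat Q$, with $s$ and $u$ vertices respectively. Number the vertices in order along $\gamma$ and $K$. Label each end of an arc by the corresponding vertex of the other graph. Each vertex has a sign, given by the direction in which the knot crosses the surface. Around a vertex the labels occur in cyclic order $q$ times, in a direction determined by the sign.

An edge is \emph{positive} if it joins vertices of the same sign, and \emph{negative} otherwise. By the parity rule \cite[Section~2.5]{CGLS}, an edge is positive in one graph if and only if it is negative in the other. In particular, the two ends of a positive edge have different labels. For a label $x$, the \emph{$x$--subgraph} of $\Gamma$ or $\Gamma'$ consists of all the vertices and the positive edges with label $x$ at one end.

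\smallskip
\noindent\emph{Claim. Every disk face of an $x$--subgraph contains a ghost or meets $\bdry D$.}

Suppose that a disk face $f$ does neither. We first find a Scharlemann cycle in $f$, as in \cite{HM}. The vertices on $\bdry f$ all have the same sign, so we may orient $\bdry f$ so that labels increase along every corner. The label $x$ does not occur in the interior of a corner. Lift the labels to integers in $[0,k]$, where $k$ is the number of labels and $x$ is lifted to $0$ at the start of a corner and to $k$ at the end. Then the label strictly decreases along each side of $f$.

An edge inside $f$ cuts it into two disks, and one of them again has this property. Continuing, we reach a face $f_0$ of the whole graph along each of whose sides the label decreases. Each corner of $f_0$ raises the label by exactly one, so each side lowers it by exactly one. Thus all corners of $f_0$ run from a label $a$ to $a+1$. By $(*)$ there are at least two corners.

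Suppose that $f_0$ is a face of $\Gamma'$. Its corners all run in the same direction over the $1$--handle $H\subset\nbhd(\gamma)$ between the vertices $a$ and $a+1$ of $D$, and its interior misses $D$ by $(*)$. A neighborhood of $D\cup H\cup f_0$ is then a punctured lens space in $M$, which is impossible. If $f_0$ is a face of $\Gamma$, the same construction with $\widehat Q$ in place of $D$ gives a punctured lens space in $S^3$. Here we first remove any circles of $f_0\cap Q$ by compressing $\widehat Q$ along innermost subdisks of $f_0$, keeping the sphere that contains the sides of $f_0$. This proves the claim.

\smallskip
An $x$--subgraph of $\Gamma$ with at least $s$ edges would have a disk face missing $\bdry D$, and hence containing no ghost. So each of the $u$ labels occurs at most $s-1$ times on positive edges of $\Gamma$. There are $qus$ ends of arcs at vertices of $D$. Since $q\ge2$, the number that belong to negative edges of $\Gamma$ is at least
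\[
qus-u(s-1)-g\ \ge\ us+u-g.
\]
Some vertex $y$ of $D$ therefore meets at least $u+(u-g)/s$ negative edges. These are the edges of the $y$--subgraph of $\Gamma'$, which consequently has at least $2+(u-g)/s$ disk faces. Each of them contains a ghost. Hence $g\ge 2+(u-g)/s$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:avoid}}

\emph{Step 1: we may assume that $K$ is hyperbolic.}
Since $q\ge2$ we have $p\ne0$. So $M$ is a Haken manifold with finite first homology, and $K$ is neither trivial nor a torus knot.

Suppose that $K$ is a satellite. Choose a companion solid torus $V\supset K$ whose core $J$ is not a satellite. As $M$ is atoroidal, the surgered $V$ has compressible boundary. It is irreducible, because reducing slopes in a solid torus are cabling slopes, which are integral \cite{Sc}. So it is a solid torus, and $K$ has winding number $\omega\geq2$ in $V$ \cite{Ga2}. Then $M=J(p/q\omega^2)$ \cite{Go}, and $\gamma$ lies in a tubular neighborhood of the dual knot of $J$. This slope is again non-integral, so we may replace $K$ by $J$.

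\smallskip
\emph{Step 2: bounding the intersections.}
Put $S_i=\bdry G_i$ and $S=\bigcup S_i$. We show that $\gamma$ can be isotoped to meet $S$ in at most $mw$ points.

Two of the $S_i$ cannot cobound a product, because that product would contain a third $G_k$ in its interior. So the $S_i$ are pairwise non-isotopic \cite{Wa}. None of them bounds a twisted $I$--bundle: $G_i$ contains no M\"obius band, and $M-G_i$ contains an incompressible surface not parallel to $S_i$.

Give $M$ a metric that is a product on $\nbhd(\gamma)=D^2\times S^1$, with $D^2$ of area $L$, and is independent of $L$ elsewhere. By Theorem~\ref{thm:BGL}, each $S_i$ is isotopic to a surface of area at most $wL+C$, with $C$ independent of $L$. Least area surfaces homotopic to the $S_i$ are embedded and pairwise disjoint \cite[Theorems~5.1 and~6.2]{FHS}, and their union is isotopic to $S$ \cite{Wa}. Projection to $D^2$ does not increase area. So for $L>mC$, some circle $\{x\}\times S^1$ meets this union transversely in at most $mw$ points.

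\smallskip
\emph{Step 3: choosing one submanifold.}
Isotope $\gamma$ to minimize $|\gamma\cap S|$, and put $t_i=|\gamma\cap S_i|$. If some $t_i=0$, then $\gamma$ either misses $G_i$ or lies in it and misses the others. Suppose then that every $t_i$ is positive, and so at least $2$.

By minimality $F=S\cap E(K)$ is incompressible, and it is boundary incompressible because no component is an annulus. Put $K$ in thin position. Gabai's lemma \cite[Lemma~4.4]{Ga1} provides a level sphere $\widehat Q$ meeting $K$ such that no arc of $F\cap Q$ is boundary parallel in $F$. Since $F$ is essential, we may arrange all of $(*)$.

Each edge lying in $S_i$ is adjacent to a face of $\Gamma_Q$ on its $G_i$ side. Call the edge \emph{good} if this face is a bigon, and \emph{bad} otherwise. A bigon on this side lies entirely in $G_i$, by $(*)$. Let $b_i$ be the number of bad edges in $S_i$. Lemma~\ref{lem:euler} gives $\sum b_i<6u$, and Step~2 gives $\sum t_i\le mw$. So for some $i$ we have $t_i/w+mb_i/(6u)<2$. Fix this $i$ and write $G=G_i$, $t=t_i$, $b=b_i$. The arithmetic--geometric mean inequality gives
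\begin{equation}\label{eq:tb}
tb<6uw/m\le u/3.
\end{equation}

\emph{Step 4: the good edges lie in disks.}
Let $\Gamma_{\rm good}\subset S_i$ consist of all the vertices and the good edges. Let $\Lambda$ be the graph with a vertex for each arc of $\gamma\cap G$ and an edge for each bigon in $G$, joining the arcs along which its two corners run. Then $\Gamma_{\rm good}$ is a double cover of $\Lambda$.

Given a simple cycle in $\Lambda$, extend its bigons radially to $\gamma$. Their union is a properly embedded annulus or M\"obius band $A\subset G$. It contains the arcs of $\gamma$ in the cycle as spanning arcs, and misses the other arcs. There are no M\"obius bands in $G$. So the double cover is trivial, and every simple cycle of $\Gamma_{\rm good}$ is a boundary component of such an annulus $A$.

If that cycle were essential in $S_i$, then $A$ would be incompressible, hence parallel to an annulus $A'\subset S_i$. Push $A'$ across the solid torus between them, to just beyond $A$. This removes the points of $\gamma\cap A'$ and creates no new ones, contrary to minimality. So all cycles of $\Gamma_{\rm good}$ are null-homotopic in $S_i$.

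Take a component of $\Gamma_{\rm good}$. One boundary curve of its regular neighborhood bounds a disk $D\subset S_i$ containing it. Only bad edges cross $\bdry D$, and they do so next to their ends. Lemma~\ref{lem:ghost} applies with $g\le 2b$ and $s\le t$, and gives
\[
u<2b(t+1)\le 3bt.
\]
This contradicts \eqref{eq:tb}. \qed

\section{Characterizing slopes and sums of tangles}\label{sec:sums}

\subsection{Beads}

Let $R$ be a $2$--string tangle with endpoints NW, NE, SW, SE. Write $E(R)$ for its exterior, $P(R)\subset\bdry E(R)$ for its four-punctured Conway sphere, and $\num(R)$ and $\den(R)$ for its numerator and denominator closures. The circle $\varepsilon\subset P(R)$ separating west from east cuts $P(R)$ into two pairs of pants $F_W$ and $F_E$. The sum $R+R'$ is formed by gluing $F_E$ of $R$ to $F_W$ of $R'$. Let $\mu_1,\mu_2\subset\bdry E(R)$ be meridians of the two strands.

\begin{definition}\label{def:bead}
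The tangle $R$ is a \emph{bead} if
\begin{enumerate}
\item each strand joins a western endpoint to an eastern one;
\item $E(R)-(\mu_1\cup\mu_2\cup\varepsilon)$ has a finite volume hyperbolic metric with totally geodesic boundary; and
\item $\den(R)$ is a non-trivial knot.
\end{enumerate}
\end{definition}

For a bead, $\mu_1,\mu_2,\varepsilon$ form a pants decomposition of the genus two surface $\bdry E(R)$, and each of these curves has $F_W$ on one side and $F_E$ on the other. A thrice-punctured sphere has a unique hyperbolic metric, and $\den(R+R')=\den(R)\,\sharp\,\den(R')$. So a sum of beads is a bead. Such sums are the belted sums of \cite{Ad1}; see also \cite{FKP}.

\emph{Every rational tangle $[a/b]$ with odd denominator $b\ge3$ is a bead.} Conditions (1) and (3) are clear. For (2), adding horizontal twists changes nothing, so suppose $2<a/b<3$. Then $\num([a/b])$ is a hyperbolic two-bridge link, and $\varepsilon$ is a crossing circle for a twist region in its alternating diagram. Their union is an augmented alternating link, which is hyperbolic \cite{Ad2}. The twice-punctured disk bounded by $\varepsilon$ is totally geodesic \cite{Ad1}, and cutting along it gives (2).

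Condition (2) has the following standard consequences, which are seen by doubling along the geodesic boundary.
\begin{itemize}
\item[(B1)] $E(R)$ is irreducible, and $F_W$ and $F_E$ are incompressible.
\item[(B2)] If the boundary of a disk in $E(R)$ meets $\mu_1\cup\mu_2\cup\varepsilon$ at most twice, it is inessential in $\bdry E(R)$.
\item[(B3)] An incompressible annulus in $E(R)$ with boundary disjoint from $\mu_1\cup\mu_2\cup\varepsilon$ is boundary parallel.
\end{itemize}

We will use the usual outermost arc argument several times. Let $\Phi$ be a properly embedded incompressible surface in a $3$--manifold $Y$, and choose a compressing disk for a subsurface of $\bdry Y$ that meets $\Phi$ in as few components as possible. Then either the disk misses $\Phi$, or it contains a \emph{half-disk}: a disk with interior disjoint from $\Phi$, bounded by an essential arc of $\Phi$ and an arc in that subsurface.

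The next lemma is a gluing argument of the kind used by Myers \cite{My} and Wu \cite{Wu}.

\begin{lemma}\label{lem:acyl}
If $R$ is a sum of three or more beads, then $E(R)$ is acylindrical.
\end{lemma}

\begin{proof}
Write $E(R)=Y_1\cup Y_2\cup Y_3$, where each $Y_j$ is the exterior of a bead, and let $\Phi$ consist of the two pairs of pants between them. By (B1), $E(R)$ is irreducible and no compressing disk for $\bdry E(R)$ misses $\Phi$. The surface $\bdry E(R)\cap Y_j$ is a pair of pants for $j=1,3$, and three annuli for $j=2$. So the boundary of a half-disk in $Y_j$ can be isotoped to meet $\mu_1\cup\mu_2\cup\varepsilon$ at most twice. It is inessential by (B2), and therefore its arc in $\Phi$ is inessential. Hence there are no half-disks, and $\bdry E(R)$ is incompressible.

Let $Z$ be an essential annulus, isotoped to meet $\Phi$ minimally. Then $Z\cap\Phi$ consists of arcs or of circles, essential in both surfaces. If there are arcs, they cut off a rectangle of $Z$ in $Y_2$. Its boundary meets $\mu_1\cup\mu_2\cup\varepsilon$ at most twice after isotopy, so it bounds a disk in $\bdry Y_2$ by (B2). Its two sides in $\Phi$ are essential, so they must be parallel in $\Phi$ across this disk. An isotopy then removes them, a contradiction.

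If there are no arcs, consider a piece of $Z$ cut off by $\Phi$ that meets $\bdry Z$. By (B3) it is parallel to an annulus in some $\bdry Y_j$. No component of $\Phi$ is an annulus. So either $Z$ misses $\Phi$ and is boundary parallel in $E(R)$, or the parallelism removes a circle of $Z\cap\Phi$. Both are contradictions.
\end{proof}

A sum of five beads remembers its meridians, however it is embedded in $S^3$.

\begin{lemma}\label{lem:rigid}
Let $R=R_1+\dots+R_5$ be a sum of beads, and let $G=E(R)$ be embedded in $S^3$ in any way. Then $\mu_1$ or $\mu_2$ bounds a disk in $W=S^3-\Int G$.
\end{lemma}

\begin{proof}
Suppose first that none of $\mu_1,\mu_2,\varepsilon$ bounds a disk in $W$. Put $Y=E(R_2+R_3+R_4)$ and
\[
U=S^3-\Int Y=E(R_1)\cup W\cup E(R_5).
\]
Let $\Phi\subset U$ consist of the two pairs of pants in which $W$ meets $E(R_1)$ and $E(R_5)$. By assumption and (B1), $\Phi$ is incompressible and no compressing disk for $\bdry U$ misses it. There are no half-disks in $E(R_1)$ or $E(R_5)$, as in Lemma~\ref{lem:acyl}.

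The surface $W\cap\bdry U$ consists of three annuli, each joining one component of $\Phi$ to the other. So a half-disk in $W$ would meet these annuli in an inessential arc, and would give a compression of $\Phi$. Hence $\bdry U$ is incompressible in $U$. It is incompressible in $Y$ by Lemma~\ref{lem:acyl}. This is impossible for a closed surface in $S^3$.

It remains to treat the case that $\varepsilon$ bounds a disk in $W$. The union of $G$ and a neighborhood of this disk is a copy of the exterior of the non-trivial knot $\den(R)$. Its complement in $S^3$ is a solid torus contained in $W$. Only the meridional filling of a non-trivial knot gives $S^3$ \cite{GL2}, so $\mu_1$ bounds a meridian disk of this solid torus.
\end{proof}

\subsection{Essential surfaces}

\begin{lemma}\label{lem:survive}
Let $K=\num(R_-+R+R_++X)$ be a prime knot. Here $R$ is a sum of three or more beads, each of $R_\pm$ is a bead or $[1/2]$, and $X$ is any tangle. Then $P(R)$ is incompressible in $E(K)$, and $\bdry E(R)$ is incompressible in $K(r)$ for every $r\in\Q$.
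\end{lemma}

\begin{proof}
Both surfaces are incompressible in $E(R)$ by Lemma~\ref{lem:acyl}. Let $O=E(R_++X+R_-)$ be the rest of $E(K)$.

If $\varepsilon$ bounded a disk in $E(X)$, then $\den(R_-+R+R_+)$ would be a connected summand of $K$. This is a composite knot or a disconnected link, so that is impossible. Thus the two pairs of pants separating the summands of $O$ are incompressible. Suppose that $P(R)$ compresses in $O$. The compressing disk cannot miss these pants, so it contains a half-disk. A half-disk in $E(X)$ would compress the pants. A half-disk in $E(R_\pm)$ would compress $P(R_\pm)$ along a curve meeting $\varepsilon$ at most twice. For a bead this contradicts (B2), and for $[1/2]$ the only compressing curve meets $\varepsilon$ four times. So $P(R)$ is incompressible in $O$.

The second assertion follows by the tubing argument of Menasco \cite{Me}. We have $K(r)-\Int E(R)=O\cup V$, where the filling solid torus $V$ meets $O$ in two incompressible annuli $\Phi$. No compressing disk for $\bdry E(R)$ misses $\Phi$. A half-disk in $O$ would make a strand parallel into $P(R)$, and so would yield a compression of $P(R)$. There is no half-disk in $V$ either, because the two boundary circles of each annulus of $\Phi$ lie on different components of $V\cap E(R)$.
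\end{proof}

Now suppose that a prime knot has the form
\begin{equation}\label{eq:necklace}
K=\num(R_1+\dots+R_{6m+1}+X),
\end{equation}
where the $R_j$ are beads. For $1\le i\le m$ put $G_i=E(R_{6i-4}+\dots+R_{6i})$, and let $P_i$ be the corresponding Conway sphere. The $G_i$ are disjoint and acylindrical, and Lemma~\ref{lem:survive} applies to each of them.

\begin{lemma}\label{lem:nosmall}
If $m\ge10$, then $E(K)$ contains no essential surface of genus at most two with non-empty, non-meridional boundary. Consequently $K(r)$ is irreducible for all $r\in\Q$, and it is atoroidal if $K$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $Z$ be such a surface, connected and with $v$ boundary components. Isotope it so that the boundary curves of $Z$ and the $P_i$ meet minimally, and all arcs and circles of $Z\cap\bigcup P_i$ are essential in both surfaces. The arcs form a graph in the closed surface obtained by capping off $Z$. At least $2mv\geq 20v$ corners of this graph lie in $\bigcup G_i$. By Lemma~\ref{lem:euler}, at most $6(v+2)\le18v$ corners belong to faces other than bigons. So some $G_i$ contains a bigon.

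The boundary of this bigon crosses $\mu_1\cup\mu_2$ twice and meets $P_i$ in two essential arcs. It is therefore essential in $\bdry G_i$, which contradicts Lemma~\ref{lem:acyl}. For the last assertion, apply this to an essential sphere or torus in $K(r)$ meeting the dual knot minimally.
\end{proof}

\subsection{Non-integral slopes}

Put $N=6m_0+1$, where $m_0$ is the constant of Theorem~\ref{thm:avoid}.

\begin{theorem}\label{thm:nonint}
If a hyperbolic knot $K$ contains a sum of $N$ beads, then every non-integral slope is characterizing for $K$.
\end{theorem}

We reduce this to the following result.

\begin{theorem}[Sorya \cite{So}]\label{thm:sorya}
Every non-integral slope is characterizing for a composite knot.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonint}]
Suppose that $M=K(p/q)\cong K'(p/q)$ with $q\ge2$. Write $K$ as in \eqref{eq:necklace} with $m=m_0$. By Lemmas~\ref{lem:acyl}, \ref{lem:survive} and~\ref{lem:nosmall}, Theorem~\ref{thm:avoid} applies to the surgery on $K'$. So we may assume that the dual knot of $K'$ misses some $G=G_i$. Then $G$ lies in $E(K)$ and also in $E(K')$.

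Apply Lemma~\ref{lem:rigid} to the embedding $G\subset E(K')\subset S^3$. Let $c$ be the resulting curve $\mu_j$, pushed into $\Int G$ and framed by $\bdry G$. In the sphere containing $K$, the curve $c$ is a $0$--framed meridian of $K$. In the sphere containing $K'$, it is a $0$--framed unknot.

Choose a hyperbolic knot $J$ whose genus exceeds those of $K$ and $K'$. Replace $\nbhd(c)$ by $E(J)$, matching the longitude of $J$ with the meridian of $c$, and the meridian of $J$ with the framing of $c$. Both spheres remain spheres, and the longitudes of $K$ and $K'$ remain longitudes. The knot $K$ becomes $K\sharp J$. The knot $K'$ becomes the image $K'_J$ of the pattern $K'\subset S^3-\Int\nbhd(c)$ with companion $J$. The replacement takes place inside $G\subset M$, so
\[
(K\sharp J)(p/q)\cong K'_J(p/q).
\]
By Theorem~\ref{thm:sorya}, there is an orientation preserving homeomorphism $h\colon(S^3,K'_J)\to(S^3,K\sharp J)$.

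The torus $\bdry E(J)$ is incompressible in $E(K'_J)$, since otherwise $K'_J=K'$, whose genus is too small. It is not boundary parallel, since $K\sharp J\ne J$. The only essential tori in $E(K\sharp J)$ are the two that cut off $E(K)$ and $E(J)$, and these two manifolds are not homeomorphic. So after an isotopy, $h$ carries $E(J)$ to $E(J)$. It then preserves the longitudinal slope of $J$, which is the meridian of $c$. Putting $\nbhd(c)$ back, we obtain an orientation preserving homeomorphism $(S^3,K')\to(S^3,K)$.
\end{proof}

\section{Examples}\label{sec:examples}

We now turn to integral slopes. The construction of Baker and Motegi \cite[Theorem~2.1]{BM} requires an unknot $C$ such that $(0,0)$--surgery on $K\cup C$ gives $S^3$. We obtain one from a band surgery that splits off a Hopf link, an idea that also underlies the annulus presentations in \cite{AT}. Here the band is confined to a fixed tangle.

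\begin{theorem}\label{thm:int}
Let $K$ be a prime knot containing $[1/2]+R_1+\dots+R_{61}$, where the $R_j$ are beads and $R_1=R_2=[2/9]$. Then no integer is a characterizing slope for $K$.
\end{theorem}

\begin{proof}
Identify the boundary sphere of a tangle with $\R^2/\Omega$, where $\Omega$ is generated by the half-turns about the points of $\Z^2$. The endpoints SW, NW, SE, NE are the images of $(0,0),(0,1),(1,0),(1,1)$, and $\varepsilon$ is the image of $x=1/2$. The tangle $[a/b]$ is obtained by pushing the two arcs of slope $a/b$ into the ball.

\smallskip
\emph{Step 1: a knot with the same surgery.}
Let $\beta$ be the image of the segment from $(0,0)$ to $(3,1)$. It is an arc from SW to NE. Let $\varphi$ be a half twist supported in a thin neighborhood of $\beta$, with its direction chosen so that it acts on slopes by
\[
(x,y)\mapsto(x,y)+(x-3y)(3,1).
\]
This sends $(0,1)$ to $(-9,-2)$. So $R_1=[2/9]$ is obtained from $[1/0]$ by adding a collar in which the strands perform the half twist $\varphi$. Equivalently, it is obtained by a band surgery on $[1/0]$, along a band in the middle of the collar whose core is parallel to $\beta$.

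Replacing $R_1$ by $[1/0]$ turns $K$ into a link $K_0\cup U$. The component $U$ consists of the eastern strand of $[1/2]$ and the western strand of $[1/0]$, and is a meridian of $K_0$. The band joins $U$ to $K_0$ and gives back $K$.

Let $C=c_W\cup c_E$ be the following parallel copy of $U$. Take a small $\eta>0$, with the support of $\varphi$ much thinner than $\eta$, and let $\delta$ be the image of $\{\eta\}\times[\eta,1-\eta]$. The arc $c_E\subset E(R_1)$ goes straight down through the collar, follows $\delta$ on the inner sphere, and comes straight back up. The arc $c_W\subset E([1/2])$ runs alongside the eastern strand of $[1/2]$, twisted so that $C$ has linking number zero with $U$. The annulus between $U$ and $C$ meets the band only along $U$.

The curve $C$ is an unknot, and in $C(0)=S^1\times S^2$ the curve $U$ bounds a disk whose interior misses $K_0$ and the band. So $K$ is isotopic there to $K_0$. As $K_0$ meets a non-separating sphere once, the light bulb trick makes it isotopic to $S^1\times\{\mathrm{pt}\}$. Hence $(n,0)$--surgery on $K\cup C$ gives $S^3$ for every integer $n$.

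Fix $n$, put $M=K(n)$, and let $K'\subset S^3$ be the dual of $C$, so that $E(K')=M-\Int\nbhd(C)$. Orient $C$ to have linking number $1$ with $K$. Then $\mu_C+n\lambda_C=0$ in $H_1(E(K'))$, so $(\lambda_C,-\mu_C-n\lambda_C)$ is a preferred meridian-longitude pair for $K'$. The slope $\mu_C$ is therefore $n$, and $K'(n)\cong K(n)$.

\smallskip
To distinguish $K'$ from $K$, let $G=E(R_1+\dots+R_5)$ and $S=\bdry G$. The surface $S$ is incompressible in $M$ by Lemma~\ref{lem:survive}, and it cuts $C$ into the arcs $c_E\subset G$ and $c_W\subset M-\Int G$. We show that neither arc is homotopic into $S$, relative to its endpoints and within its own side of $S$.

\smallskip
\emph{Step 2: the arc $c_W$.}
The part of $\bdry\nbhd(K)$ around the eastern strand of $[1/2]$ is an annulus in $M-\Int G$. Its boundary curves are isotopic in $S$ to $\mu_1$ and $\mu_2$, and $c_W$ is parallel to a spanning arc. If this arc were homotopic into $S$, then $\mu_1$ and $\mu_2^{\pm1}$ would be conjugate in $\pi_1(S)$, by incompressibility. But they are independent in $H_1(S)$.

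\smallskip
\emph{Step 3: the arc $c_E$.}
We use a Fox coloring modulo $9$. Base all groups at an arc on the Conway sphere of $G$ that crosses the five beads from west to east. The covering $\R^2-\Z^2\to P(R_1)$ gives a homomorphism $\pi_1(P(R_1))\to\Omega$, and $\Omega$ acts on $\Z/9$ through the first coordinate. The curve of slope $2/9$ maps to translation by $\pm(18,4)$, which acts trivially. So $\pi_1(E(R_1))$ acts on $\Z/9$. The two meridians in $F_W$ act by $x\mapsto-x$, and those in $F_E$ act by $x\mapsto2-x$.

For $R_2$, use the same action conjugated by $x\mapsto1-x$, which exchanges these two reflections. For $R_3+R_4+R_5$, let every meridian act by $x\mapsto-x$. These actions agree on the common pairs of pants, and define an action of $\pi_1(G)$.

All four meridians on the Conway sphere of $G$ act by $x\mapsto-x$. The group $\pi_1(S)$ is generated by them and by two elements, each of which conjugates one of them to another. Since $0$ is the only fixed point of $x\mapsto-x$, the whole of $\pi_1(S)$ fixes $0$.

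Pushing $c_E$ out through the collar homotopes it in $E(R_1)$ to $\varphi(\delta)$. The preimage of $\beta$ consists of the lines $x-3y\in2\Z$, and the segment $\{\eta\}\times[\eta,1-\eta]$ crosses just one of them, namely $x-3y=-2$. Take the lift of $\varphi$ that fixes the initial point of the segment. Beyond this line it is translation by $-2(3,1)$. So $\varphi(\delta)$ lifts to a path from near $(0,0)$ to near $(-6,-1)$. Closing up $c_E$ in $F_W$ therefore gives an element of $\pi_1(G)$ that moves $0$ to $\pm6\ne0$. Hence $c_E$ is not homotopic into $S$.

\smallskip
\emph{Step 4: $K'\neq K$.}
The manifold $M$ is irreducible by Lemma~\ref{lem:nosmall}. Suppose that $S\cap E(K')$ has a compressing disk. Its boundary bounds a disk in $S$ that meets $C$, and the two disks bound a ball containing $c_E$ or $c_W$. This contradicts Step~2 or Step~3. So $E(K')$ contains an essential twice-punctured genus two surface with boundary slope $n$. By Lemma~\ref{lem:nosmall}, $E(K)$ does not.
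\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} and Example~\ref{ex:montesinos}]
The tangle $[2/9]$ is a bead and $N\ge61$, so Theorem~\ref{thm:local} follows from Theorems~\ref{thm:nonint} and~\ref{thm:int}. The Montesinos knots in Example~\ref{ex:montesinos} are hyperbolic \cite{Oe}. In a Montesinos knot at most one rational tangle has even denominator, and the remaining non-integral ones are consecutive beads. So (1) follows from Theorem~\ref{thm:nonint}, and (2) from Theorem~\ref{thm:local}.
\end{proof}

\section{Alternating knots and the tangle $T$}\label{sec:alt}

A prime alternating knot is hyperbolic unless it is a $(2,n)$--torus knot \cite{Me}. So Theorem~\ref{thm:generic} follows from Theorem~\ref{thm:local} and the next statement. We count knots up to mirror image, which affects proportions by at most a factor of two.

\begin{theorem}\label{thm:pattern}
The proportion of prime alternating knots with $n$ crossings that do not contain $T$ tends to zero exponentially.
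\end{theorem}

This is a pattern theorem in the sense of Kesten \cite{Ke}, and Chapman \cite{Ch} has given one for alternating knot types. For completeness we prove the case we need, using his strategy of inserting patterns into diagrams in normal form. We use the standard facts that reduced alternating diagrams realize crossing number, that they are prime exactly when the knot is prime \cite{Me}, and that any two for the same prime knot are related by flypes \cite{MT}.

\begin{proof}
A \emph{shadow} is a connected tangle projection with at least one crossing, in which no circle meeting the projection twice encloses a crossing. There are at most $C_0^{\,n}$ shadows with $n$ crossings, for some constant $C_0$ \cite{Tu}.

We recall the decomposition used in \cite{ST}. A shadow with more than one crossing is, in a unique way, one of the following:
\begin{itemize}
\item a horizontal sum of two or more shadows that are not horizontal sums;
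\item a vertical sum of two or more shadows that are not vertical sums;
\item the result of substituting shadows for the crossings of a basic polyhedral shadow.
\end{itemize}
Iterating gives a tree of subshadows, the \emph{nodes}. A circle that meets the shadow in four points and encloses a crossing encloses either a node or a string of consecutive summands. So a flype moves a one-crossing summand past neighboring summands and turns them over.

Call a shadow \emph{normal} if in every sum the one-crossing summands come last. To normalize a shadow, move these summands to the end, starting with the outermost sum. The result is unchanged by a flype, so each flype class contains exactly one normal shadow. Call a shadow \emph{admissible} if it is normal, has no closed components, and its strands join diagonally opposite endpoints. Let $t_n$ be the number of admissible shadows with $n$ crossings.

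\smallskip
\emph{Step 1: the growth rate.}
Given admissible $\sigma$ and $\tau$, place a horizontal twist of two crossings above $\sigma$, and add $\tau$ on the right. The result is admissible and determines $\sigma$ and $\tau$. So $t_{n+k+2}\ge t_nt_k$. Also $t_1=1$ and $t_3\ge2$, and $t_n\ge 1$ for all $n\ge3$. By Fekete's lemma, $\lambda=\lim t_n^{1/n}$ exists, $1<\lambda<\infty$, and $t_n\le\lambda^{n+2}$.

\smallskip
\emph{Step 2: the number of all knots.}
The projection of $8_{18}$ is the basic polyhedron $8^*$. Substituting an admissible shadow $\sigma$ with $n$ crossings for one fixed crossing gives a prime alternating knot with $n+7$ crossings. Call the other seven crossings the \emph{frame}. A circle meeting the projection in four points either surrounds a single crossing of the frame or has the whole frame on one side. So, up to homeomorphisms of $S^2$, every flype takes place inside $\sigma$.

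Fix one reduced alternating projection of the knot. By the flyping theorem, $\sigma$ is the normal form of the complement of some copy of the frame in this projection. A copy is determined by an oriented edge and a side of that edge, so there are at most $8(n+7)$ choices. Hence there are at least $t_{n-7}/(8n)=\lambda^{n-o(n)}$ prime alternating knots with $n$ crossings.

\smallskip
\emph{Step 3: the knots without $T$.}
The standard diagram of $T$ is alternating. Add one crossing below it, and let $\Pi$ be the normal form of the resulting shadow. Then $\Pi$ is an admissible vertical sum, say with $c$ crossings. Let $\Pi'$ be the normal form of its reflection in a diagonal, an admissible horizontal sum. Let $f_n$ count the admissible shadows with $n$ crossings in which no node is $\Pi$ or $\Pi'$.

Every prime alternating knot with $n$ crossings is the numerator or denominator closure of an admissible shadow with $n$ crossings. Indeed, delete one crossing from a reduced diagram, add it back as a horizontal or vertical summand so that the strands become diagonal, and normalize. So at most $2f_n$ of these knots fail to contain $T$. It remains to show that $\limsup f_n^{1/n}<\lambda$.

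Partition the crossings of a normal shadow into \emph{twists}: the one-crossing summands of each sum form one twist, and every other crossing is a twist by itself. Collapsing each twist to one crossing shows that the number of normal shadows with $n$ crossings and fewer than $\alpha n$ twists is at most
\[
\sum_{s<\alpha n}(2C_0)^s\binom{n-1}{s-1}.
\]
Fix $\alpha>0$ so small that this grows at an exponential rate less than $\lambda$.

Let $f'_n$ count the shadows among the $f_n$ that have at least $\alpha n$ twists, and put $k=\lfloor\alpha n/(2\lambda^c)\rfloor$. In such a shadow choose $k$ twists. Replace the first crossing of each by $\Pi'$ if the twist belongs to a vertical sum, and by $\Pi$ otherwise. The result is admissible.

Its nodes equal to $\Pi$ or $\Pi'$ are exactly the inserted ones. Indeed, any other node is a proper part of an inserted copy, properly contains one, or is a node of the original shadow. So the result determines the original shadow and the chosen twists. There are at least $(\alpha n/k)^k\ge(2\lambda^c)^k$ choices of twists, and therefore
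\[
(2\lambda^c)^k f'_n\le t_{n+k(c-1)}\le\lambda^{n+kc+2}.
\]
Thus $f_n'\le 2^{-k}\lambda^{n+2}$, which also grows at a rate less than $\lambda$.
\end{proof}

\section{Further discussions}

The constant $N$ comes from Theorem~\ref{thm:BGL}, and we have made no attempt to make it small. It would be interesting to know how many beads are really needed.

\begin{question}
Is every non-integral slope characterizing for every Montesinos knot with at least four non-integral rational tangles?
\end{question}

The hypothesis $q\ge2$ enters the proof of Theorem~\ref{thm:avoid} through the reduction to hyperbolic knots, through Theorem~\ref{thm:BGL}, and through the count in Lemma~\ref{lem:ghost}. For $q=1$ we have no comparable control over the dual knot. Theorem~\ref{thm:int} produces another knot with the same integral surgery, but does not describe all such knots.

\begin{question}
For a typical alternating knot $K$ and an integer $n$, how many knots $K'$ satisfy $K'(n)\cong K(n)$?
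\end{question}

Finally, Theorem~\ref{thm:local} does not require the knot to be alternating. That assumption is used in Theorem~\ref{thm:generic} only to count knots and to know that they are hyperbolic. We have not treated prime satellite knots containing $T$ at non-integral slopes, nor the count of all knots, and so we ask:

\begin{question}
Does the proportion of prime knots with $n$ crossings whose characterizing slopes are exactly the non-integers tend to $1$?
\end{question}

\end{document}
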